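\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vp}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{The union problem for $p$-Sidon sets:\\
a loss of exponent on non-commutative compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the union theorem of Drury and Rider for Sidon sets in duals of compact groups fails for $p$-Sidon sets, for every $1<p<2$, and that the exponent itself deteriorates. On a product of unitary groups we exhibit two $p$-Sidon sets whose union is $q$-Sidon exactly when $q\ge (5p-2)/(p+2)$, and a randomly $p$-Sidon set that is $q$-Sidon exactly when $q\ge 3-2/p$. In the other direction, we prove that in any compact group a randomly $p$-Sidon set with $p<4/3$ is $q$-Sidon for all $q>p/(2-p)$. This extends a theorem of Lef\`evre and Rodr\'{\i}guez-Piazza on Abelian groups, and our second example shows that it is optimal to first order as $p\to1$. The examples use representations of unbounded degree.
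\end{abstract}

\tableofcontents

\bigskip

Let $1\le p<2$. A set $\Lambda$ of characters of a compact Abelian group is $p$-Sidon if the Fourier coefficients of all continuous functions with spectrum in $\Lambda$ are $p$-summable. For $p=1$ these are the Sidon sets, and two theorems govern their theory. Drury \cite{Dr} proved that they are stable under finite unions. Rider \cite{Ri} proved that the class is unchanged if, in the defining inequality, the sup norm of a polynomial is replaced by its average over random changes of the signs of the coefficients. Rider's theorem contains Drury's.

The case $p>1$ was taken up soon after Drury's work by Bo\.zejko and Pytlik \cite{BP} and by Edwards and Ross \cite{ER}. The model is the product of $k$ infinite Sidon sets, which is $p$-Sidon exactly for $p\ge 2k/(k+1)$ (see \cite{ER,JW}). Two questions come with the definition.

\medskip
\noindent{\it Is the union of two $p$-Sidon sets $p$-Sidon? Is every randomly $p$-Sidon set $p$-Sidon?}
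\medskip

\noindent Randomly $p$-Sidon sets are also called $p$-Rider sets; see \cite{LQR,LR,LLQR} for these questions. The best published answer that we know is due to Lef\`evre and Rodr\'{\i}guez-Piazza \cite{LR}. It says that in an Abelian group, for $p<4/3$, a randomly $p$-Sidon set is $q$-Sidon for all $q>p/(2-p)$.

These notions make sense on any compact group $G$, with irreducible representations in place of characters. For $p=1$ nothing is lost in this generality: both theorems remain true. This was announced by Rider in \cite{Ri}, and full proofs were given by Pisier \cite{Pi} (see \cite{Wi} for unions in connected groups). Non-commutative $p$-Sidon sets were studied by Dooley and Soardi \cite{DS}, who showed that on a compact Lie group their degrees are bounded. We know of no published counterexample to either question, in any compact group.

In this paper we answer both questions negatively for compact groups, for every $1<p<2$. The failure is not confined to the endpoint. In Theorem \ref{t1} we give two $p$-Sidon sets whose union is $q$-Sidon only for
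$$q\ \ge\ \frac{5p-2}{p+2}\ =\ p+\frac{(p-1)(2-p)}{p+2}.$$
In Theorem \ref{t2} we give a randomly $p$-Sidon set that is $q$-Sidon only for
$$q\ \ge\ 3-\frac2p\ =\ p+\frac{(p-1)(2-p)}{p}.$$
The groups are countable products of unitary groups, and the sets are explicit. We stress that the degrees of the representations tend to infinity. Our examples say nothing about Abelian groups, where the questions were first asked.

The construction rests on a feature that is invisible at $p=1$. Tensoring with the defining representation of $U(n)$ divides a $p$-Sidon constant by $n^{1-1/p}$. Thus a large constant can be brought down to $1$, and only the \emph{ratios} of such constants matter. The price is that scalar polynomials are replaced by polynomials with values in the trace class. We then cut an interval of integers in two according to the Rudin--Shapiro signs. Each half carries only polynomials that are rather spread out, even with matrix coefficients, while the whole interval carries the Fej\'er kernel. This is done in \S\ref{s2}.

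In \S\ref{s3} we limit the possible loss, by extending the theorem of \cite{LR} to all compact groups. The proof combines Drury's convolution argument with the logarithmic form of the spectral gap of the unitary groups obtained in \cite{Pi}. Since
$$\frac{p}{2-p}-\Big(3-\frac2p\Big)=\frac{4(p-1)^2}{p(2-p)},$$
the doubling of $p-1$ that Drury's argument produces near $p=1$ is unavoidable for randomly $p$-Sidon sets. It also follows that $1$ is the only value of the critical Sidon exponent in $[1,2)$ that finite unions always respect (Corollary \ref{c2}). We do not determine the exact loss for a given $p>1$. This is discussed in \S\ref{s4}.

\section{Notation. Background. $p$-Sidon sets}\label{s1}

Let $G$ be a compact group with Haar probability $m_G$. Let $\hat G$ be a complete set of pairwise inequivalent irreducible unitary representations $\pi:G\to U(d_\pi)$. The exponent conjugate to $p$ is denoted by $p'$. For a matrix $x$ we write $\|x\|$ for the operator norm, and $\|x\|_{S_p}=(\tr|x|^p)^{1/p}$.

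By a \emph{family} we mean $a=(a_\pi)_{\pi\in\hat G}$ with $a_\pi\in M_{d_\pi}$. Products, adjoints and functional calculus are taken coordinatewise. We set $\|a\|_\infty=\sup\|a_\pi\|$, and for finitely supported $a$
$$\tau(a)=\sum\nolimits_\pi d_\pi\tr(a_\pi),\qquad \|a\|_p=\tau(|a|^p)^{1/p},\qquad
f_a(t)=\sum\nolimits_\pi d_\pi\tr(\pi(t)a_\pi).$$
These are the usual norms on $\hat G$ (see \cite{HR}). They satisfy H\"older's inequality, and Parseval's formula gives $\|a\|_2=\|f_a\|_2\le\|f_a\|_\infty$. Let $s_1(a)\ge s_2(a)\ge\cdots$ list the singular values of all the $a_\pi$, those of $a_\pi$ being repeated $d_\pi$ times. Then $\|a\|_p$ is the $\ell_p$-norm of this sequence, so it is non-increasing in $p$.

For a measure $\mu\in M(G)$ we put $\pi(\mu)=\int\pi\,d\mu$ and $\tilde\mu=(\pi(\mu))_\pi$. Then $\int f_a\,d\mu=\tau(\tilde\mu a)$. The map $\mu\mapsto\tilde\mu$ takes the convolution and the involution of $M(G)$ to the product and the adjoint. In particular
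\begin{equation}\label{e1}
\forall\mu,\nu\in M(G)\qquad |\tau(\tilde\mu^{\,*}\,\tilde\nu\, a)|\le\|\mu\|\,\|\nu\|\,\|f_a\|_\infty .
\end{equation}

We denote by $u=(u_\pi)$ a family of independent random matrices, with $u_\pi$ Haar distributed on $U(d_\pi)$.

\begin{dfn}[$p$-Sidon and randomly $p$-Sidon sets]
Let $1\le p\le2$ and $\Lambda\subset\hat G$. Let $\mathsf S_p(\Lambda)$ and $\mathsf R_p(\Lambda)$ be the least constants, possibly infinite, such that
$$\|a\|_p\le \mathsf S_p(\Lambda)\,\|f_a\|_\infty\qquad\text{and}\qquad \|a\|_p\le \mathsf R_p(\Lambda)\,\E\|f_{au}\|_\infty$$
for all $a$ with finite support in $\Lambda$. We call $\Lambda$ \emph{$p$-Sidon} if $\mathsf S_p(\Lambda)<\infty$, and \emph{randomly $p$-Sidon} if $\mathsf R_p(\Lambda)<\infty$. The \emph{Sidon exponent} of $\Lambda$ is $\sigma(\Lambda)=\inf\{p\mid \mathsf S_p(\Lambda)<\infty\}\in[1,2]$.
\end{dfn}

\begin{rem}[Unions are randomly $p$-Sidon]\label{r1}
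Since $\|au\|_p=\|a\|_p$, we have $\mathsf R_p\le\mathsf S_p$. Suppose $a=a'+a''$ with disjoint supports. Then $(a'+a'')u$ and $(a'-a'')u$ have the same distribution, so $\E\|f_{a'u}\|_\infty\le\E\|f_{au}\|_\infty$. Hence
$$\mathsf R_p(\Lambda_1\cup\Lambda_2)\le \mathsf R_p(\Lambda_1)+\mathsf R_p(\Lambda_2).$$
Thus any finite union of $p$-Sidon sets is randomly $p$-Sidon.
\end{rem}

We will use three classical facts. The first is that the trace class has cotype $2$ \cite{TJ}. There is an absolute constant $c_0>0$ such that, for independent random signs $(\vp_k)$ and any finite sequence of square matrices $(x_k)$ of a common size,
\begin{equation}\label{e2}
\E\Big\|\sum\vp_kx_k\Big\|_{S_1}\ge c_0\Big(\sum\|x_k\|_{S_1}^2\Big)^{1/2}.
\end{equation}
The second is the Khintchine inequality for random unitaries (see \cite{FTR}, \cite[\S36]{HR} or \cite{MP}). There is an absolute constant $C_1$ such that for every finitely supported family $c$
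\begin{equation}\label{e3}
\forall r\ge2\qquad (\E|\tau(uc)|^r)^{1/r}\le C_1\sqrt r\,\|c\|_2 .
\end{equation}
The third is the existence of the Rudin--Shapiro signs $\eta_k=\pm1$ $(k\ge0)$, which satisfy (see \cite{Ru})
\begin{equation}\label{e4}
\sup_{z\in\T}\Big|\sum\nolimits_{0\le k<N}\eta_kz^k\Big|\le\sqrt{2N}\qquad\text{whenever $N$ is a power of $2$.}
\end{equation}
Here $\T=U(1)$, and integrals over $\T$ refer to its Haar probability.

\section{Products of unitary groups}\label{s2}

Our main results are the following two statements. In both, $G$ is a countable product of unitary groups, so it is compact, connected and metrizable, and $q$ ranges over $[1,2]$.

\begin{thm}[Failure of the union theorem]\label{t1}
Let $1<p<2$. There are such a group $G$ and two $p$-Sidon sets $\Lambda_+,\Lambda_-\subset\hat G$ for which $\Lambda_+\cup\Lambda_-$ is $q$-Sidon if and only if $q\ge(5p-2)/(p+2)$. In particular $\Lambda_+\cup\Lambda_-$ is not $p$-Sidon.
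\end{thm}

\begin{thm}[Failure of Rider's theorem]\label{t2}
Let $1<p<2$. There are such a group $G$ and a randomly $p$-Sidon set $\Lambda\subset\hat G$ that is $q$-Sidon if and only if $q\ge3-2/p$.
\end{thm}

The sets are assembled from finite blocks. Let $N\ge2$ be a power of $2$, let $n\ge1$, and put
$$H(N,n)=\T\times U(n)^N .$$
For $k\in\Z$ and $1\le i\le N$ we define
$$\pi_{k,i}(z,g_1,\dots,g_N)=z^kg_i .$$
These representations are irreducible, non-trivial, pairwise inequivalent and of degree $n$. Let
$$B=\{\pi_{k,i}\mid 0\le k<N,\ 1\le i\le N\},\qquad B_\pm=\{\pi_{k,i}\in B\mid\eta_k=\pm1\}.$$
We write $B(N,n)$ and $B_\pm(N,n)$ when the parameters vary.

To a family $a=(a_{k,i})$ supported in $B$ we attach the block diagonal matrices $A_k=a_{k,1}\oplus\dots\oplus a_{k,N}$, and we set
$$F(z)=\sum\nolimits_{0\le k<N}A_kz^k,\qquad \|F\|_{C(S_1)}=\sup\nolimits_{z\in\T}\|F(z)\|_{S_1}.$$

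\begin{lem}\label{l1}
With this notation, for $1\le q\le 2$,
\begin{equation}\label{e5}
\max\Re f_a=\|f_a\|_\infty=n\|F\|_{C(S_1)},\qquad \|a\|_q=n^{1/q}\Big(\sum\|A_k\|_{S_q}^q\Big)^{1/q}.
\end{equation}
Moreover, if $\sum\|A_k\|_{S_1}\le L\|F\|_{C(S_1)}$, then
\begin{equation}\label{e6}
\|a\|_q\le n^{-1/q'}L^{1-2/q'}\|f_a\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
Let $F_i(z)=\sum_ka_{k,i}z^k$, so that $F=F_1\oplus\dots\oplus F_N$ and $f_a=n\sum_i\tr(g_iF_i(z))$. For fixed $z$ we have $|\tr(g_iF_i(z))|\le\|F_i(z)\|_{S_1}$, and by the polar decomposition some $g_i\in U(n)$ gives $\tr(g_iF_i(z))=\|F_i(z)\|_{S_1}$. This proves the first part of \eqref{e5}. The second part is the definition of $\|a\|_q$.

By Parseval's formula $(\sum\|A_k\|^2_{S_2})^{1/2}\le\sup_z\|F(z)\|_{S_2}\le\|F\|_{C(S_1)}$. Let $\theta=1-2/q'$, so that $1/q=\theta+(1-\theta)/2$. H\"older's inequality gives $(\sum\|A_k\|_{S_q}^q)^{1/q}\le L^\theta\|F\|_{C(S_1)}$, and \eqref{e6} follows from \eqref{e5}.
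\end{proof}

We first treat the whole block. The polynomial used for the lower bound is an analogue on the circle of the familiar ``address function'' of Boolean analysis.

\begin{lem}\label{l2}
For $1\le q\le2$ we have
$$\tfrac14\,n^{-1/q'}N^{1-2/q'}\le\mathsf S_q(B)\le n^{-1/q'}N^{1-2/q'}.$$
\end{lem}

\begin{proof}
Each $A_k$ is a Fourier coefficient of $F$, so $\|A_k\|_{S_1}\le\|F\|_{C(S_1)}$. The upper bound is therefore \eqref{e6} with $L=N$.

Let $M=N/2$, let $K(z)=\sum_{|k|<M}(1-|k|/M)z^k\ge0$ be the Fej\'er kernel, and let $\omega$ be a primitive $N$-th root of unity. Choose $a$ so that
$$F_i(z)=z^MK(\omega^iz)\,e_{11}\qquad(1\le i\le N),$$
where $e_{11}\in M_n$ is a rank one projection. Then $a$ is supported in $B$, and
$$\forall z\in\T\qquad\|F(z)\|_{S_1}=\sum\nolimits_iK(\omega^iz)=N.$$
Each $F_i$ has at least $M$ coefficients of norm $\ge1/2$. Hence $(\sum\|A_k\|^q_{S_q})^{1/q}\ge\frac12(NM)^{1/q}\ge\frac14N^{2/q}$. Since $2/q-1=1-2/q'$, the lower bound follows from \eqref{e5}.
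\end{proof}

\begin{lem}\label{l3}
For $1\le p\le 2$ we have $\mathsf R_p(B)\le c_0^{-1}\,n^{-1/p'}N^{\frac12(1-2/p')}$.
\end{lem}

\begin{proof}
Passing from $a$ to $au$ replaces $A_k$ by $A_kU_k$, where the $U_k=u_{k,1}\oplus\dots\oplus u_{k,N}$ are independent symmetric random unitaries. We evaluate at $z=1$, insert independent random signs, and apply \eqref{e2} with $(U_k)$ fixed. By \eqref{e5} this gives
$$\E\|f_{au}\|_\infty\ge n\,\E\Big\|\sum A_kU_k\Big\|_{S_1}\ge c_0\,n\Big(\sum\|A_k\|_{S_1}^2\Big)^{1/2}.$$
On the other hand $\|a\|_p\le n^{1/p}N^{1/p-1/2}(\sum\|A_k\|^2_{S_1})^{1/2}$, and $1/p-1/2=\frac12(1-2/p')$.
\end{proof}

We now come to the two halves. If a scalar polynomial satisfies $F=\rho*F$, then $\|F\|_\infty\le\|\rho\|_\infty\|F\|_1$, and hence $\|F\|_2^2\le\|\rho\|_\infty\|F\|_1^2$. The next lemma is the version of this remark for the trace class. It is essential that the size of the matrices does not appear. The change of density in the proof is of the kind commonly used for non-commutative Khintchine inequalities (see e.g.\ \cite{Pi2}).

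\begin{lem}\label{l4}
Let $\rho\in C(\T)$, and let $F(z)=\sum A_kz^k$ be a trigonometric polynomial with square matrix coefficients such that $F=\rho*F$. Then
$$\Big(\sum\|A_k\|_{S_1}^2\Big)^{1/2}\le\|\rho\|_\infty^{1/2}\int_\T\|F\|_{S_1}.$$
\end{lem}

\begin{proof}
Let $J=\int\|F\|_{S_1}$. For $\delta>0$ put
$$P=\delta I+\int|F^*|,\qquad Q=\delta I+\int|F| .$$
The polar decomposition shows that any square matrix $x$ satisfies
$$|\langle x\xi,\zeta\rangle|\le\langle|x|\xi,\xi\rangle^{1/2}\langle|x^*|\zeta,\zeta\rangle^{1/2}$$
for all vectors $\xi,\zeta$. Using $F=\rho*F$ and the Cauchy--Schwarz inequality, we get for every $z\in\T$
$$|\langle F(z)\xi,\zeta\rangle|\le\|\rho\|_\infty\int|\langle F\xi,\zeta\rangle|\le\|\rho\|_\infty\langle Q\xi,\xi\rangle^{1/2}\langle P\zeta,\zeta\rangle^{1/2}.$$
This says that $\|P^{-1/2}F(z)Q^{-1/2}\|\le\|\rho\|_\infty$. Consequently
$$\|P^{-1/4}F(z)Q^{-1/4}\|_{S_2}^2=\tr\big(F(z)^*\,P^{-1/2}F(z)Q^{-1/2}\big)\le\|\rho\|_\infty\|F(z)\|_{S_1}.$$
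We integrate in $z$. By Parseval's formula,
$$\sum\|P^{-1/4}A_kQ^{-1/4}\|_{S_2}^2\le\|\rho\|_\infty J .$$
H\"older's inequality with exponents $4,2,4$ gives
$$\|A_k\|_{S_1}^2\le(\tr P)^{1/2}(\tr Q)^{1/2}\,\|P^{-1/4}A_kQ^{-1/4}\|^2_{S_2}.$$
It remains to sum over $k$ and to let $\delta\to0$, since $\tr P$ and $\tr Q$ both tend to $J$.
\end{proof}

\begin{lem}\label{l5}
For $1\le p\le2$ we have $\mathsf S_p(B_\pm)\le2^{1/4}\,n^{-1/p'}N^{\frac34(1-2/p')}$.
\end{lem}

\begin{proof}
If $a$ is supported in $B_\pm$, then $F=\rho*F$ with $\rho(z)=\pm\sum_{0\le k<N}\eta_kz^k$. By the Cauchy--Schwarz inequality, Lemma \ref{l4} and \eqref{e4},
$$\sum\|A_k\|_{S_1}\le N^{1/2}(2N)^{1/4}\|F\|_{C(S_1)}.$$
Now apply \eqref{e6} with $L=2^{1/4}N^{3/4}$.
\end{proof}

Given sequences $(N_j)$ and $(n_j)$, let $G=\prod_jH(N_j,n_j)$. We view a representation of one factor as a representation of $G$. Sets $D_j\subset B(N_j,n_j)$ then become pairwise disjoint subsets of $\hat G$.

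\begin{lem}\label{l6}
For $1\le p\le 2$ we have
$$\mathsf S_p\Big(\bigcup\nolimits_jD_j\Big)=\sup\nolimits_j\mathsf S_p(D_j)\qquad\text{and}\qquad\mathsf R_p\Big(\bigcup\nolimits_jD_j\Big)=\sup\nolimits_j\mathsf R_p(D_j).$$
\end{lem}

\begin{proof}
Let $a=\sum_ja^j$ be a finite sum, with $a^j$ supported in $D_j$. The functions $f_{a^j}$ depend on different coordinates of $G$, and by \eqref{e5} each of them takes the value $\|f_{a^j}\|_\infty$. Hence $\|f_a\|_\infty=\sum_j\|f_{a^j}\|_\infty$, and the same holds for $au$. Since $\|a\|_p\le\sum_j\|a^j\|_p$, both left-hand sides are at most the right-hand sides. The reverse inequalities are trivial.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Fix $\kappa>0$. For $j\ge1$ let $N_j=2^j$ and $n_j=\lceil N_j^\kappa\rceil$, so that $N_j^\kappa\le n_j\le2N_j^\kappa$. Put
$$\Lambda_\pm=\bigcup\nolimits_jB_\pm(N_j,n_j),\qquad\Lambda=\Lambda_+\cup\Lambda_-=\bigcup\nolimits_jB(N_j,n_j).$$
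By Lemmas \ref{l2} and \ref{l6}, $\Lambda$ is $q$-Sidon if and only if $N_j^{1-(2+\kappa)/q'}$ is bounded, that is, if and only if
\begin{equation}\label{e7}
q'\le2+\kappa .
\end{equation}

For Theorem \ref{t1} take $\kappa=\frac34(p'-2)$. Lemmas \ref{l5} and \ref{l6} give $\mathsf S_p(\Lambda_\pm)\le2^{1/4}$. Condition \eqref{e7} becomes $q'\le(5p-2)/(4p-4)$, which means $q\ge(5p-2)/(p+2)$.

For Theorem \ref{t2} take $\kappa=\frac12(p'-2)$. Lemmas \ref{l3} and \ref{l6} give $\mathsf R_p(\Lambda)\le c_0^{-1}$. Condition \eqref{e7} becomes $q'\le(3p-2)/(2p-2)$, which means $q\ge3-2/p$.
\end{proof}

\begin{rem}[$p$-Sidon versus $\Lambda(s)$-sets]
A Sidon set is a $\Lambda(s)$-set for every finite $s$ \cite{FTR}. This too is special to $p=1$. Take $N_j=2^j$ and $n_j=2^{N_j}$. By Lemmas \ref{l2} and \ref{l6}, the set $\bigcup_jB(N_j,n_j)$ is $p$-Sidon for every $p>1$. It contains the spectrum of $f_j=(1+z)^{N_j-1}(g_1)_{11}$. For $0<r<s<\infty$, independence of the two factors gives
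$$\frac{\|f_j\|_s}{\|f_j\|_r}\ge\frac{\|(1+z)^{N_j-1}\|_s}{\|(1+z)^{N_j-1}\|_r},$$
and the right-hand side has order $N_j^{(1/r-1/s)/2}$. So this set is not a $\Lambda(s)$-set for any $s>0$.
\end{rem}

\section{Randomly $p$-Sidon sets in general compact groups}\label{s3}

We now show that the loss cannot be much larger than in Theorem \ref{t2}, at least when $p$ is close to $1$. For Abelian groups the next theorem is due to Lef\`evre and Rodr\'{\i}guez-Piazza \cite{LR}.

\begin{thm}\label{t3}
Let $G$ be any compact group and let $1<p<4/3$. Every randomly $p$-Sidon set $\Lambda\subset\hat G$ is $q$-Sidon for $p/(2-p)<q\le2$, with a constant depending only on $p$, $q$ and $\mathsf R_p(\Lambda)$.
\end{thm}

By Remark \ref{r1} we deduce:

\begin{cor}\label{c1}
For $1<p<4/3$, a finite union of $p$-Sidon sets is $q$-Sidon whenever $p/(2-p)<q\le2$.
\end{cor}

\begin{cor}\label{c2}
Let $1\le p<2$. The following are equivalent.
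\begin{itemize}
\item[(i)] In every compact group, the sets with $\sigma(\Lambda)\le p$ are stable under finite unions.
\item[(ii)] $p=1$.
\end{itemize}
\end{cor}

\begin{proof}
Theorem \ref{t1} gives (i) $\Rightarrow$ (ii). For the converse, let $p\to1$ in Corollary \ref{c1}.
\end{proof}

The place of Riesz products is taken by the following spectral gap property of the unitary groups. We need the logarithmic dependence on $\vp$, which goes back to a lemma of M\'ela \cite{Me}.

\begin{thm}[Pisier {\cite[\S6, Theorem 6.1]{Pi}}]\label{tp}
There is an absolute constant $C_0$ with the following property. Let $\cG=\prod_iU(d_i)$ be a finite product of unitary groups and let $0<\vp\le1/2$. Then the function $S(w)=\sum_id_i\tr(w_i)$ can be written as $S=T+R$ in $L_1(\cG)$, where $\|T\|_1\le C_0\log(1/\vp)$ and every Fourier coefficient of $R$ has operator norm at most $\vp$.
\end{thm}

For the rest of this section $\Lambda$ is a non-empty randomly $p$-Sidon set with $1<p<4/3$, and $C=\mathsf R_p(\Lambda)$. For a finite set $A\subset\Lambda$ we let $\cG=\prod_{\pi\in A}U(d_\pi)$. We denote by $\Pi$ the orthogonal projection of $L_2(\cG)$ onto the span of the functions $\overline{(u_\pi)_{ij}}$, and we apply it entrywise to matrix-valued functions. By Schur's orthogonality relations,
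\begin{equation}\label{e8}
\Pi\varphi(u)=\sum_{\pi\in A}\sum_{i,j}d_\pi\overline{(u_\pi)_{ij}}\int(v_\pi)_{ij}\,\varphi(v)\,dv=\int S(w)\varphi(wu)\,dw .
\end{equation}
The next two lemmas follow the scheme of Drury and Rider, whose non-commutative form for $p=1$ is in \cite[\S3]{Pi}.

\begin{lem}\label{l7}
Let $b$ be a family supported in $A$. There are measures $\nu^u\in M(G)$ $(u\in\cG)$ with $\|\nu^u\|\le2C\|b\|_{p'}$ such that, for every $\rho\in\hat G$, the function $\varphi_\rho(u)=\rho(\nu^u)$ is measurable and
$$\Pi\varphi_\rho(u)=u_\rho^*\,b_\rho\quad\text{if }\rho\in A,\qquad\Pi\varphi_\rho=0\quad\text{if }\rho\notin A .$$
\end{lem}

\begin{proof}
Consider the Borel maps $u\mapsto\mu^u$ from $\cG$ to the unit ball of $M(G)$ that take finitely many values. Let $\mathcal K$ be the set of the corresponding families $(\E[u_\pi\pi(\mu^u)])_{\pi\in A}$. It is a convex balanced subset of a finite dimensional space. If $y\in\mathcal K$ comes from $(\mu^u)$ and $c$ is supported in $A$, then $\tau(yc)=\E\int f_{cu}\,d\mu^u$. As $u\mapsto f_{cu}\in C(G)$ is continuous, we obtain
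$$\sup\nolimits_{y\in\mathcal K}|\tau(yc)|=\E\|f_{cu}\|_\infty\ge\|c\|_p/C .$$
By the bipolar theorem, the closure of $\mathcal K$ contains all $y$ supported in $A$ with $\|y\|_{p'}\le1/C$. A finite dimensional convex set contains the interior of its closure. Hence there is a finitely valued Borel map $u\mapsto\mu^u$ with
$$\|\mu^u\|\le2C\|b\|_{p'}\qquad\text{and}\qquad\E[u_\pi\pi(\mu^u)]=b_\pi\quad(\pi\in A).$$

For $s\in G$ let $u\cdot s=(u_\pi\pi(s))_{\pi\in A}$, and define
$$\nu^u=\int_G\delta_s*\mu^{u\cdot s}\,dm_G(s).$$
The bound on the norm is preserved, and $\varphi_\rho(u)=\int\rho(s)\rho(\mu^{u\cdot s})\,dm_G(s)$ is measurable. Let $\pi\in A$. Substituting $u\cdot s^{-1}$ for $u$, and then using the orthogonality relations on $G$, we find
\begin{align*}
\E\big[(u_\pi)_{ij}\,\varphi_\rho(u)_{kl}\big]
&=\sum_{\alpha,\beta}\E\big[(u_\pi)_{i\alpha}\,\rho(\mu^u)_{\beta l}\big]\int\overline{\pi(s)_{j\alpha}}\,\rho(s)_{k\beta}\,dm_G(s)\\
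&=1_{\{\pi=\rho\}}\,1_{\{j=k\}}\,d_\pi^{-1}(b_\pi)_{il}.
\end{align*}
The conclusion now follows from \eqref{e8}.
\end{proof}

\begin{lem}\label{l8}
Let $b,b'$ be finitely supported in $\Lambda$ and let $0<\vp\le1/2$. Then every finitely supported family $c$ satisfies
$$|\tau(b'^*b\,c)|\le4C^2\|b\|_{p'}\|b'\|_{p'}\Big(C_0\log(1/\vp)\,\|f_c\|_\infty+\vp\|c\|_1\Big).$$
\end{lem}

\begin{proof}
Let $A\subset\Lambda$ be a finite set containing both supports, and let $L=4C^2\|b\|_{p'}\|b'\|_{p'}$. Let $\varphi(u)=(\varphi_\rho(u))_\rho$ and $\varphi'(u)=(\varphi'_\rho(u))_\rho$ be given by Lemma \ref{l7} for $b$ and $b'$. For $\Phi\in L_1(\cG)$ define a family $y(\Phi)$ by
$$y(\Phi)_\rho=\iint\Phi(w)\,\varphi'_\rho(u)^*\varphi_\rho(wu)\,dw\,du .$$
By \eqref{e8}, and because $\Pi$ is an orthogonal projection,
$$y(S)_\rho=\E\big[(\Pi\varphi'_\rho)^*\,\Pi\varphi_\rho\big]=(b'_\rho)^*b_\rho\qquad(\rho\in\hat G).$$
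Thus $b'^*b=y(T)+y(R)$, with $T$ and $R$ as in Theorem \ref{tp}. By \eqref{e1},
$$|\tau(y(T)c)|\le L\,\|T\|_1\,\|f_c\|_\infty .$$
By the Peter--Weyl theorem, the operator $\psi\mapsto\int R(w)\psi(w\,\cdot)\,dw$ has norm at most $\vp$ on $L_2(\cG)$. The same is then true on $L_2(\cG;\mathbb C^{d_\rho})$. So for unit vectors $\xi,\zeta\in\mathbb C^{d_\rho}$
$$|\langle y(R)_\rho\xi,\zeta\rangle|\le\vp\,\|\varphi_\rho\xi\|_{L_2}\,\|\varphi'_\rho\zeta\|_{L_2}\le\vp L .$$
Hence $\|y(R)\|_\infty\le\vp L$ and $|\tau(y(R)c)|\le\vp L\|c\|_1$. Adding the two estimates proves the lemma.
\end{proof}

For $p=1$ the error $\vp\|c\|_1$ can be absorbed into the left-hand side. For $p>1$ it cannot, and we control it by first smoothing the function. The next lemma shows that this produces summable coefficients. Its proof is the easy half of the Marcus--Pisier description of almost surely continuous random Fourier series as convolutions \cite{MP}.

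\begin{lem}\label{l9}
Let $r\ge2$ and let $h$ be a probability density on $G$ with $\|h\|_\infty\le e^r$. Then every $a$ with finite support in $\Lambda$ satisfies
$$\|\tilde h^2a\|_1\le(eC_1C)^2\,r\,\|a\|_2 .$$
\end{lem}

\begin{proof}
Let $c$ be finitely supported in $\Lambda$. We have $f_{\tilde hcu}(t)=\int f_{cu}(ts)h(s)\,dm_G(s)$ and $\|h\|_{r'}\le\|h\|_\infty^{1/r}\le e$. Hence $\|f_{\tilde hcu}\|_\infty\le e\|f_{cu}\|_r$. For fixed $t$, the variable $f_{cu}(t)$ has the same distribution as $\tau(uc)$. Therefore, by \eqref{e3},
\begin{equation}\label{e9}
\|\tilde hc\|_p\le C\,\E\|f_{\tilde hcu}\|_\infty\le D\|c\|_2,\qquad\text{where }D=eC_1C\sqrt r .
\end{equation}
Let $x$ be the restriction of $\tilde h$ to the support of $a$, and define $\beta$ by $1/\beta=1/p-1/2$. We take $c=|x|^{\beta/2}$ in \eqref{e9}. Since $p(1+\beta/2)=\beta$, we get $\tau(|x|^\beta)^{1/p}\le D\,\tau(|x|^\beta)^{1/2}$, that is, $\|x\|_\beta\le D$. As $p<4/3$ we have $\beta<4$, so $\|x\|_4\le D$. Finally
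$$\|\tilde h^2a\|_1=\|x^2a\|_1\le\|x\|_4^2\,\|a\|_2\le D^2\|a\|_2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $a$ be finitely supported in $\Lambda$ with $\|f_a\|_\infty\le1$. Then $\|a\|_2\le1$. Fix $l\ge1$ such that $\lambda=s_l(a)>0$. Let $a=v|a|$ be the polar decomposition, and set
$$E=1_{[\lambda,\infty)}(|a|),\qquad b=Ev^*,\qquad m=\tau(E).$$
Then $m$ is an integer with $m\ge l$, and
\begin{equation}\label{e10}
Eb=b,\qquad bb^*=E,\qquad\|b\|_{p'}=\|E\|_{p'}=m^{1/p'},\qquad\tau(ba)=\tau(E|a|)\ge\lambda m .
\end{equation}

We first construct a density whose transform almost fixes $b$. The families $b\,\tilde\delta_s=(b_\pi\pi(s))_\pi$ $(s\in G)$ lie in the space $\{y\mid Ey=y\}$. This space has complex dimension $\sum_\pi d_\pi\operatorname{rank}(E_\pi)=m$, and each of these families has $\|\cdot\|_2$-norm $\sqrt m$. By the usual volume comparison, they are covered by at most $(1+4\sqrt m)^{2m}\le e^{4m^2}$ closed balls of radius $1/2$. The preimage $V\subset G$ of one of these balls has measure at least $e^{-4m^2}$. Fix $s_0\in V$. Right multiplication by a unitary family is isometric, so $Vs_0^{-1}$ is contained in
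$$W=\{s\in G\mid\|b\,\tilde\delta_s-b\|_2\le1\}.$$
Thus $h=1_W/m_G(W)$ satisfies $\|h\|_\infty\le e^{4m^2}$ and $\|b\tilde h-b\|_2\le1$. Since $\|\tilde h\|_\infty\le1$, we also have $\|b\tilde h^2-b\|_2\le2$.

Let $c=\tilde h^2a$. The function $f_c$ is an average of translates of $f_a$, so $\|f_c\|_\infty\le1$. Lemma \ref{l9} with $r=4m^2$ gives $\|c\|_1\le4(eC_1C)^2m^2$. Moreover
$$|\tau(bc)-\tau(ba)|\le\|b\tilde h^2-b\|_2\,\|a\|_2\le2 .$$
We apply Lemma \ref{l8} with $b'=E$ and $\vp=1/(2m^2)$. By \eqref{e10},
$$\lambda m\le2+4C^2m^{2/p'}\big(C_0\log(2m^2)+2(eC_1C)^2\big).$$

Let $q_0=p/(2-p)$, so that $1-2/p'=1/q_0$, and let $q_1=(q_0+q)/2$. The last inequality yields
$$s_l(a)=\lambda\le C'm^{-1/q_1}\le C'l^{-1/q_1},$$
where $C'$ depends only on $p$, $q$ and $C$. Since $q>q_1$, we conclude that
$$\|a\|_q\le C'\Big(\sum\nolimits_{l\ge1}l^{-q/q_1}\Big)^{1/q}<\infty .\qedhere$$
\end{proof}

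\section{Some questions about best exponents}\label{s4}

For $1<p<2$, let $\sigma_{\rm rand}(p)$ be the supremum of $\sigma(\Lambda)$ over all randomly $p$-Sidon sets in all compact groups. Let $\sigma_\cup(p)$ be the same supremum over unions of two $p$-Sidon sets. We have proved that
$$\frac{5p-2}{p+2}\le\sigma_\cup(p)\le\sigma_{\rm rand}(p),\qquad 3-\frac2p\le\sigma_{\rm rand}(p)\le\min\Big\{2,\frac p{2-p}\Big\}.$$
In particular
$$\sigma_{\rm rand}(p)=1+2(p-1)+O\big((p-1)^2\big)\qquad(p\to1).$$

\medskip
\noindent{\bf Problem:} {\it Is $\sigma_{\rm rand}(p)=3-2/p$? Is it at least true that $\sigma_{\rm rand}(p)<2$ when $4/3\le p<2$? Is $\sigma_\cup(p)=\sigma_{\rm rand}(p)$?}
\medskip

\begin{rem}[Splitting an interval]
The gap between Theorems \ref{t1} and \ref{t2} comes entirely from the factor $\|\rho\|_\infty^{1/2}$ in Lemma \ref{l4}. By Parseval's formula, this factor is at least $N^{1/4}$ for any choice of signs. Suppose that, for every $\vp>0$, the interval $\{0,\dots,N-1\}$ could be cut into two sets on each of which
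$$\Big(\sum\|A_k\|_{S_1}^2\Big)^{1/2}\le C_\vp N^\vp\,\Big\|\sum A_kz^k\Big\|_{C(S_1)}$$
for matrices of all sizes. Then the proof of Theorem \ref{t1} would give $\sigma_\cup(p)\ge3-2/p$. We do not know whether such splittings exist.
\end{rem}

\end{document}
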